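\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\E{{\cal E}}
\def\Vol{{\rm Vol}}
\def\eps{\varepsilon}

\begin{document}
\title{Symplectic Capacities and Volume without Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\it {\bf Abstract:}
Artstein-Avidan, Milman and Ostrover bounded every symplectic capacity of a
convex body in terms of its volume, with a constant independent of the
dimension. We extend this bound to all compact sets $U\subset\R^{2n}$. The
volume of $U$ is replaced by an expression in the volumes of $U+T$ and $T$,
where $T$ is an arbitrary convex body. The constant remains universal, and the
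exponent is optimal in every dimension. In particular, their volume--capacity
inequality holds for $p$-convex bodies, and for star-shaped bodies whose kernel
occupies at least an exponentially small fraction of the volume.}

\section{Short Introduction}

For a compact set $X\subset\R^{2n}$ let
\[ v(X)=\biggl(\frac{\Vol(X)}{\Vol(B^{2n})}\biggr)^{1/n} \]
be the square of its volume radius. Artstein-Avidan, Milman and
Ostrover~\cite{AMO} proved that
\begin{equation}\label{AMOineq}
\frac{c(K)}{c(B^{2n})}\le A_0\, v(K)
\end{equation}
for every symplectic capacity $c$ and every convex body $K\subset\R^{2n}$,
where $A_0$ is universal. One cannot simply drop the word ``convex'':
Hermann~\cite{H} found star-shaped domains for which the left-hand side is
fixed and the volume is as small as one likes.

We show that (\ref{AMOineq}) is nevertheless the diagonal case of an inequality
that holds for all compact sets. There is a universal constant $A$ such that
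\begin{equation}\label{mainineq}
\frac{c(U)}{c(B^{2n})}\le A\,\frac{v(U+T)^2}{v(T)}
\end{equation}
for every compact $U\subset\R^{2n}$ and every convex body $T\subset\R^{2n}$.
The choice $U=T=K$ gives (\ref{AMOineq}). For a star-shaped body one may take
$T$ to be its kernel. The loss in (\ref{AMOineq}) is then at most the $n$-th
root of the ratio between the volumes of the body and of the kernel, and
Hermann's phenomenon can occur only when this root is large.

As in~\cite{AMO}, the input from Asymptotic Geometric Analysis is the
$M$-ellipsoid. The symplectic input has to be different. Linear maps do not
distinguish a set from its convex hull, and (\ref{mainineq}) is false for the
linear capacity used in~\cite{AMO}. We use instead an explicit nonlinear
wrapping map, which is available once the projections of $U$ to the coordinate
Lagrangian subspaces are small.

\medskip
\noindent{\bf Notations:} The letters $A,A_0,C,C_0,C_1,C_2$ stand for positive
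universal constants, and $A_p,C_p$ for constants depending on $p$ only. Points
of $\R^{2n}=\C^n$ are written $(z_1,\ldots,z_n)$ with $z_j=x_j+iy_j$. The closed
Euclidean unit ball in $\R^k$ is $B^k$ and its volume is $\kappa_k$. We write
$\Vol_n$ for the volume in $\R^n$. A body is a compact set with non-empty
interior. Ellipsoids are non-degenerate and may have any center. Sums and
differences of sets are Minkowski sums and differences.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{SGB} contains the
definitions, the earlier work and the statements of our results.
Section~\ref{AGB} collects what we need about $M$-ellipsoids. The proofs are in
Section~\ref{proofsec}, and Section~\ref{sharp} gives examples showing that the
results are sharp.

\section{Symplectic geometry background and the main result}\label{SGB}

We equip $\R^{2n}$ with the form $\omega=\sum dx_j\wedge dy_j$. A
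symplectomorphism is a diffeomorphism of the whole of $\R^{2n}$ that preserves
$\omega$. Let $Z^{2n}(r)=\{|z_1|<r\}$.

\begin{definition}[Ekeland--Hofer~\cite{EH}]
A symplectic capacity is a function $c$ from the subsets of $\R^{2n}$ to
$[0,\infty]$ which is monotone under inclusion, satisfies
$c(\psi(U))=|\alpha|\,c(U)$ for every diffeomorphism $\psi$ with
$\psi^*\omega=\alpha\omega$, and takes the value $\pi r^2$ on both $rB^{2n}$
and $Z^{2n}(r)$.
\end{definition}

By Gromov's non-squeezing theorem~\cite{G}, one example is the cylindrical
capacity
\[ c^Z(U)=\inf\{\pi r^2 : \psi(U)\subset Z^{2n}(r)
   \mbox{ for some symplectomorphism }\psi\}. \]
The axioms give $c\le c^Z$ for every capacity $c$. It is therefore enough to
bound $c^Z$, and we state all results for it. Allowing only linear $\psi$ in the
definition gives a larger quantity $c^Z_{lin}$.

Viterbo~\cite{V} conjectured that (\ref{AMOineq}) holds with $A_0=1$, and proved
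it with a constant of order $n$. This was lowered to order $(\log 2n)^2$
in~\cite{AO}, and then the dimension was removed altogether.

\begin{theorem}[Artstein-Avidan, Milman, Ostrover~\cite{AMO}]\label{AMOthm}
Every convex body $K\subset\R^{2n}$ with the origin in its interior satisfies
$c^Z_{lin}(K)\le \pi A_0\,v(K)$.
\end{theorem}

Much has been learned about convex bodies since then. Gluskin and
Ostrover~\cite{GO} showed that on centrally symmetric convex bodies $c^Z_{lin}$
is equivalent, up to a universal factor, to the Ekeland--Hofer--Zehnder
capacity. Haim-Kislev and Ostrover~\cite{HO} disproved Viterbo's conjecture, so
$A_0=1$ is not admissible. For products of a symmetric convex body with its
polar, the conjecture is the subject of the recent preprint~\cite{OAI}. Systolic
inequalities under symmetry assumptions, some of them with a weakened convexity
hypothesis, appear in~\cite{CT}. For general compact sets, the only
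dimension-independent volume bound that we have found in the literature is
Theorem~\ref{AMOthm} applied to the convex hull. Our main result is the
following.

\begin{theorem}\label{main}
There is a universal constant $A$ such that for every $n\ge1$, every non-empty
compact set $U\subset\R^{2n}$ and every convex body $T\subset\R^{2n}$,
\[ \frac{c^Z(U)}{\pi}\le A\,
\biggl(\frac{\Vol(U+T)}{\Vol(T)}\biggr)^{1/n}
\biggl(\frac{\Vol(U+T)}{\Vol(B^{2n})}\biggr)^{1/n}. \]
If $T$ is an ellipsoid, one may take $A=2e$.
\end{theorem}

The exponent of the first factor cannot be lowered in any dimension; see
Proposition~\ref{sharp1}.

The {\it kernel} $\ker U$ of a body $U$ is the set of points $x$ such that
$[x,y]\subset U$ for all $y\in U$. It is a compact convex set. It is non-empty
exactly when $U$ is star-shaped, and it equals $U$ exactly when $U$ is convex.

\begin{corollary}\label{star}
Every star-shaped body $U\subset\R^{2n}$ whose kernel has positive volume
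satisfies
\[ \frac{c^Z(U)}{\pi}\le 16A\,
\biggl(\frac{\Vol(U)}{\Vol(\ker U)}\biggr)^{1/n}
\biggl(\frac{\Vol(U)}{\Vol(B^{2n})}\biggr)^{1/n}. \]
\end{corollary}

For $0<p\le1$, a body $K$ is {\it $p$-convex} if $\lambda x+\mu y\in K$ whenever
$x,y\in K$, $\lambda,\mu\ge0$ and $\lambda^p+\mu^p\le1$.

\begin{corollary}\label{pconv}
For every $0<p\le1$ there is a constant $A_p$, independent of the dimension,
such that every $p$-convex body $K\subset\R^{2n}$ satisfies
$c^Z(K)\le\pi A_p\,v(K)$.
\end{corollary}

The symplectic part of the proof is an estimate by $n$-dimensional shadows. For
$I\subset\{1,\ldots,n\}$ let $P_I:\R^{2n}\to\R^n$ be the projection whose $j$-th
coordinate is $x_j$ if $j\in I$ and $y_j$ if $j\notin I$.

\begin{theorem}\label{shadows}
Every compact set $U\subset\R^{2n}$ satisfies
\[ c^Z(U)\le n\,\Bigl(\,\sum_{I\subset\{1,\ldots,n\}}
\Vol_n(P_IU)\Bigr)^{2/n}. \]
\end{theorem}

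Several ideas behind Theorem~\ref{shadows} come from earlier work. Bounding
symplectic size by $n$-dimensional measurements goes back to Viterbo's
isoperimetric inequality for Lagrangian submanifolds~\cite{V}, whose constant
depends on $n$. The role of dimension $n$ in squeezing problems was studied by
Swoboda and Ziltener~\cite{SZ}, and Guggisberg and Ziltener~\cite{GZ} squeezed
bounded countably $n$-rectifiable sets of vanishing $n$-dimensional measure. We
move $U$ off a product of planar grids by a random translation, in the manner of
Federer and Fleming~\cite{FF}. Such a product is a Lagrangian barrier in the
sense of Biran~\cite{Bi}. In dimension four, Opshtein and Schlenk~\cite{OS}
embedded its complement into a cylinder whose area is the sum of the areas of
the cells. The analogous embedding of a union of $n$ coordinate cylinders is due
to Cristofaro-Gardiner and Hind~\cite{CH}. The version we need,
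Proposition~\ref{grid}, concerns all dimensions and globally defined maps, and
we prove it in full. Its last step is a wrapping construction of the kind used
by Lalonde and McDuff~\cite{LM}.

Our results enlarge the class of sets covered by (\ref{AMOineq}). They do not
improve the value of $A_0$ for convex bodies. The questions we leave open are
listed at the end of Section~\ref{sharp}.

\section{Asymptotic geometric analysis background: the $M$-ellipsoid}\label{AGB}

In this section the ambient space is $\R^d$ and no symplectic structure is
involved. Only one of the usual properties of an $M$-ellipsoid will be used, and
we take it as the definition.

\begin{definition}
An ellipsoid $\E$ is an $M$-ellipsoid with constant $C$ of a body
$T\subset\R^d$ if
\[ \Vol(\E)=\Vol(T)\qquad\mbox{and}\qquad
   \Vol(T\cap\E)\ge C^{-d}\,\Vol(T). \]
\end{definition}

The next theorem is due to Milman~\cite{M1,M2}; see also~\cite{MP} for the
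non-symmetric case.

\begin{theorem}\label{Milman}
There is a universal constant $C_0$ such that every convex body in $\R^d$ has an
$M$-ellipsoid with constant $C_0$.
\end{theorem}

A $p$-ball is a $p$-convex body which is symmetric about the origin and contains
it in its interior. Bastero, Bernu\'es and Pe\~na extended the reverse
Brunn--Minkowski inequality to such bodies.

\begin{theorem}[{\cite[Theorem 1]{BBP}}]\label{BBPthm}
For every $0<p\le1$ there is a constant $C_p$ with the following property. For
all $d$ and all $p$-balls $T_1,T_2\subset\R^d$ there is a volume preserving
affine map $u$ such that
\[ \Vol(u(T_1)+T_2)^{1/d}\le
   C_p\bigl(\Vol(T_1)^{1/d}+\Vol(T_2)^{1/d}\bigr). \]
\end{theorem}

\begin{corollary}\label{BBPcor}
Every $p$-ball $T\subset\R^d$ has an $M$-ellipsoid with constant $2C_p$.
\end{corollary}

\noindent{\bf Proof.} Apply Theorem~\ref{BBPthm} to $T_2=T$ and a Euclidean ball
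$T_1$ of the same volume. We get an ellipsoid $\E$ with $\Vol(\E)=\Vol(T)$ and
$\Vol(T+\E)\le(2C_p)^d\,\Vol(T)$. The function $x\mapsto\Vol(T\cap(x+\E))$ has
integral $\Vol(T)^2$ and vanishes outside $T-\E$, which is a translate of
$T+\E$. Hence it is at least $(2C_p)^{-d}\,\Vol(T)$ at some point.
$\hfill\square$

\medskip
The following standard covering argument lets us replace a body by its
$M$-ellipsoid in a sum with an arbitrary compact set.

\begin{lemma}\label{replace}
If $\E$ is an $M$-ellipsoid with constant $C$ of a body $T\subset\R^d$, then
every compact $U\subset\R^d$ satisfies
\[ \Vol(U+\E)\le(3C)^d\,\Vol(U+T). \]
\end{lemma}

\noindent{\bf Proof.} Put $W=T\cap\E$, and choose a maximal family
$u_1,\ldots,u_N\in U$ for which the sets $u_k+W$ are pairwise disjoint. These
sets lie in $U+T$, so
\[ N\le\frac{\Vol(U+T)}{\Vol(W)}\le C^d\,\frac{\Vol(U+T)}{\Vol(\E)}. \]
By maximality, every $u\in U$ lies in some $u_k+W-W\subset u_k+\E-\E$. Thus
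$U+\E$ is covered by $N$ translates of $3\E$. $\hfill\square$

\section{Proof of the Main Result}\label{proofsec}

We first squeeze the complement of a product of grids into a cylinder. Averaging
over translations then gives Theorem~\ref{shadows}, and the $M$-ellipsoid
converts shadows into volume.

We begin with a planar fact, proved by Moser's method~\cite{Mo}. By a disc we
mean a closed topological disc with smooth boundary.

\begin{lemma}\label{planar}
Let $D,D'\subset\R^2$ be discs of equal area. Let $D_1,\ldots,D_m$ be pairwise
disjoint discs in the interior of $D$, and let $D'_1,\ldots,D'_m$ be pairwise
disjoint discs in the interior of $D'$, where $D_k$ and $D_k'$ have equal area
for each $k$. Then some symplectomorphism of $\R^2$ maps $D$ onto $D'$ and each
$D_k$ onto $D'_k$.
\end{lemma}

\noindent{\bf Proof.} Choose a compactly supported diffeomorphism $\phi$ which
maps the discs as required, and write $\phi^*\omega-\omega=d\alpha$ with
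$\alpha$ compactly supported. By the equality of areas, $\alpha$ has integral
zero over each of the circles $\partial D,\partial D_1,\ldots,\partial D_m$.
After subtracting an exact form supported near these circles, we may assume that
$\alpha$ vanishes on their tangent vectors. The forms
$\omega_s=\omega+s\,d\alpha$, $0\le s\le1$, are area forms, and the vector field
$X_s$ defined by $\omega_s(X_s,\cdot)=-\alpha$ is tangent to the circles. Its
time-one map $\chi$ preserves all the discs and satisfies
$\chi^*\phi^*\omega=\omega$. Take $\phi\circ\chi$. $\hfill\square$

\medskip
For $\ell>0$ let
$\Gamma_\ell=(\ell\Z\times\R)\cup(\R\times\ell\Z)\subset\R^2$ be the square grid
of side $\ell$, and let $\Gamma_\ell^n\subset\R^{2n}$ be the product of $n$
copies of it.

\begin{proposition}\label{grid}
If $n\ge2$ and the compact set $U\subset\R^{2n}$ is disjoint from
$\Gamma_\ell^n$, then $c^Z(U)\le n\ell^2$.
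\end{proposition}

\noindent{\bf Proof.} By scaling we may take $\ell=1$. In each of four steps we
replace $U$ by its image under a symplectomorphism.

\smallskip
{\it Step 1: putting the cells in a row.}
By compactness there is $0<\delta_0<1/2$ such that every point of $U$ has a
coordinate $z_j$ at distance at least $\delta_0$ from $\Gamma_1$. Let
$S\subset\R^2$ be the union of the $n$ coordinate projections of $U$. Inside
each open cell of the grid that meets $S$, choose a disc containing the
concentric square of side $1-2\delta_0$. Call these discs $D_1,\ldots,D_m$. Each
has area less than $1$, so there are discs
$D'_k\subset(k,k+1)\times(0,1)$ of the same areas. Choose a disc $D$ containing
$S$ and the $D_k$ in its interior, and a disc $D'\subset\R\times(0,1)$
containing the $D_k'$ in its interior. Enlarging one of the two, we may assume
that $D$ and $D'$ have equal area.

Apply the map of Lemma~\ref{planar} in each of the $n$ coordinate planes. Every
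point $(x,y)$ of the image of $U$ has $y\in[0,1]^n$, and at least one of its
coordinates $x_j$ is not an integer. By compactness we may therefore assume
that, for some $0<\delta<1/2$,
\begin{equation}\label{holes}
U\subset\{(x,y): x\notin{\cal O},\ y\in[0,1]^n\},
\qquad {\cal O}=\Z^n+(-\delta,\delta)^n.
\end{equation}

{\it Step 2: curves through the holes.}
Choose a smooth function $\sigma:\R\to\R$ with $\sigma'>0$ and
$\sigma(s+1)=\sigma(s)+1$, such that
\[ \{s\in[0,1]:{\rm dist}(\sigma(s),\Z)\ge\delta\}
   \quad\mbox{has measure less than }1/n. \]
For $w\in\R^{n-1}$ consider the curve
\[ s\mapsto\bigl(\sigma(s+w_1),\ldots,\sigma(s+w_{n-1}),\sigma(s)\bigr). \]
As a function of $(s,w)$ this is a diffeomorphism of $\R^n$. Each curve meets
${\cal O}$, because the values of $s\in[0,1]$ at which some coordinate is at
distance at least $\delta$ from $\Z$ form a set of measure less than $1$.

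Along each curve, the sum $t$ of the coordinates has positive derivative and
runs through all of $\R$. Using $t$ as the parameter, we obtain a diffeomorphism
$\Phi:\R\times\R^{n-1}\to\R^n$ such that
\begin{equation}\label{Phi}
\partial_t\Phi_j>0,\qquad \sum_j\partial_t\Phi_j=1,\qquad
\Phi(t+n,w)=\Phi(t,w)+(1,\ldots,1),
\end{equation}
and such that every curve $\Phi(\cdot,w)$ meets ${\cal O}$. Define coordinates
$(t,h,w,\eta)$ on $\R^{2n}$ by
\[ x=\Phi(t,w),\qquad h=\langle y,\partial_t\Phi\rangle,\qquad
   \eta_i=\langle y,\partial_{w_i}\Phi\rangle\quad(1\le i\le n-1). \]
Since $\sum y_j\,dx_j=h\,dt+\sum\eta_i\,dw_i$, these are global symplectic
coordinates, with $\omega=dt\wedge dh+\sum dw_i\wedge d\eta_i$. By (\ref{Phi}),
$h$ is a convex combination of $y_1,\ldots,y_n$. Hence on $U$ we have
\[ \Phi(t,w)\notin{\cal O},\qquad 0\le h\le1,\qquad|\eta_1|\le R \]
for some finite $R$. The coordinate $\eta_1$ exists because $n\ge2$.

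\smallskip
{\it Step 3: separating the sheets.}
Let $b\ge0$ be a smooth $\Z^n$-periodic function on $\R^n$ with
$\{b>0\}={\cal O}$, and put
\[ \rho(t,w)=\frac{b(\Phi(t,w))}{\int_0^n b(\Phi(\tau,w))\,d\tau},\qquad
   F(t,w)=(2R+1)\,w_1\int_0^t\rho(\tau,w)\,d\tau. \]
The function $b\circ\Phi$ has period $n$ in $t$, and every curve meets
${\cal O}$. So the denominator is positive, $\rho$ is smooth, and $\rho$ has
integral $1$ over every $t$-interval of length $n$. Consequently
\begin{equation}\label{Fper}
F(t+kn,w)=F(t,w)+k(2R+1)\,w_1\qquad(k\in\Z).
\end{equation}
Let $V$ be the image of $U$ under the symplectomorphism
\[ (t,h,w,\eta)\mapsto(t,\ h+\partial_tF,\ w,\ \eta+\nabla_wF). \]
On $U$ we have $\rho=0$, and hence $\partial_tF=0$. Thus on $V$
\[ 0\le h\le1\qquad\mbox{and}\qquad|\eta_1-\partial_{w_1}F(t,w)|\le R. \]
Suppose two points of $V$ have the same $(w,\eta)$, and their $t$-coordinates
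differ by $kn$ with $k\in\Z$. Differentiating (\ref{Fper}) in $w_1$ gives
$|k|(2R+1)\le2R$, so $k=0$. We have shown:

\smallskip
\noindent $(*)$\ \ {\it If two points of $V$ have the same $(w,\eta)$ and their
$t$-coordinates are congruent modulo $n$, then their $t$-coordinates are equal.}

\smallskip
{\it Step 4: wrapping.}
Choose a rectangle $Q=[t_0,t_1]\times[0,1]$ with $V\subset Q\times\R^{2n-2}$,
and fix $\eps>0$. On $\Omega=\{t>t_0-1,\ h>-\eps\}$ define, for $0\le s\le1$,
\[ \iota_s(t,h)=\sqrt{\frac n\pi\bigl(h+\eps+s(t-t_0+1)\bigr)}\;
   e^{-2\pi it/n}\in\C. \]
In polar coordinates one checks that $\iota_s^*(dx\wedge dy)=dt\wedge dh$. So
$f_s=\iota_s\times{\rm id}$ is a symplectic local diffeomorphism on
$\Omega\times\R^{2n-2}$. If $\iota_s(t,h)=\iota_s(t',h')$, then
\[ t-t'\in n\Z\qquad\mbox{and}\qquad h'-h=s(t-t'). \]
Together with $(*)$, this shows that every $f_s$ is injective on $V$. Since
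$n\ge2$, it also shows that $\iota_1$ is injective on all of $Q$. Finally,
\[ f_0(V)\subset\{\pi|z_1|^2\le n(1+\eps)\}. \]
It remains to find a symplectomorphism of $\R^{2n}$ which maps $V$ onto
$f_0(V)$.

The map $\iota_1$ is a symplectic embedding of a slightly larger open rectangle.
The extension after restriction principle (see~\cite{EH,Sch}) says that a
symplectic embedding of a convex neighborhood of a compact convex set agrees on
that set with a global symplectomorphism. Applying it to $\iota_1$ and
multiplying by the identity, we get a symplectomorphism of $\R^{2n}$ which maps
$V$ onto $f_1(V)$.

Next, $f_s$ is the composition of $f_0$ with the shear
$h\mapsto h+s(t-t_0+1)$. With a suitable choice of sign, this shear is the
Hamiltonian flow of $G=\pm\frac12(t-t_0+1)^2$, and it preserves $G$. The map
$(s,z)\mapsto(s,f_s(z))$ is a local diffeomorphism and is injective on the
compact set $[0,1]\times V$. It is therefore injective on a neighborhood of this
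set. Hence $G\circ f_s^{-1}$ is a well-defined smooth time-dependent function
near the image of $[0,1]\times V$, and its Hamiltonian vector field there is the
velocity field of $f_s$. Multiply it by a compactly supported cut-off function
which equals $1$ near that image. The resulting Hamiltonian isotopy of $\R^{2n}$
carries $f_0(V)$ to $f_1(V)$.

Combining the last two maps gives $c^Z(U)=c^Z(V)\le n(1+\eps)$. Let
$\eps\to0$. $\hfill\square$

\medskip
\noindent{\bf Proof of Theorem~\ref{shadows}.} Let $n\ge2$, and let $\ell$ be
any positive number with $\ell^n>\sum_I\Vol_n(P_IU)$. Note that
\[ \Gamma_\ell^n=\bigcup_I P_I^{-1}(\ell\Z^n). \]
Choose $a$ uniformly at random in $[0,\ell)^{2n}$. The set $U+a$ meets
$P_I^{-1}(\ell\Z^n)$ exactly when $P_Ia\in\ell\Z^n-P_IU$. As $P_Ia$ is uniform
in $[0,\ell)^n$, this has probability at most $\ell^{-n}\Vol_n(P_IU)$. These
probabilities add up to less than $1$, so some translate of $U$ misses
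$\Gamma^n_\ell$. Proposition~\ref{grid} gives $c^Z(U)\le n\ell^2$, and the
theorem follows by letting $\ell$ decrease.

Now let $n=1$, and let $\lambda_1,\lambda_2$ be the measures of the two
projections of $U$. Cover each projection by finitely many disjoint closed
intervals of almost the same total length. Then $U$ is covered by finitely many
disjoint closed rectangles, and hence by finitely many disjoint discs, of total
area less than $\lambda_1\lambda_2+\eps$. By Lemma~\ref{planar} these discs can
be moved into a round disc of area $\lambda_1\lambda_2+\eps$. So
$c^Z(U)\le\lambda_1\lambda_2\le(\lambda_1+\lambda_2)^2$. $\hfill\square$

\medskip
We now pass from shadows to volume.

\begin{proposition}\label{ellipsoid}
For every non-empty compact $U\subset\R^{2n}$ and every ellipsoid
$\E\subset\R^{2n}$,
\[ \frac{c^Z(U)}{\pi}\le 2e\,\frac{v(U+\E)^2}{v(\E)}. \]
\end{proposition}

\noindent{\bf Proof.} Both sides are unchanged when $\E$ is translated, and when
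one linear symplectic map is applied to both $U$ and $\E$. By Williamson's
theorem~\cite{W} we may therefore assume that
\[ \E=\Bigl\{\sum_j|z_j|^2/r_j^2\le1\Bigr\},\qquad\mbox{so that}\qquad
   v(\E)=(r_1\cdots r_n)^{2/n}. \]
For every $I$, the section $\E\cap P_I^{-1}(0)$ is an $n$-dimensional ellipsoid
with semi-axes $r_1,\ldots,r_n$. The fiber of $U+\E$ over any point of $P_IU$
contains a translate of this section. By Fubini's theorem,
\[ \Vol_n(P_IU)\cdot\kappa_n\,r_1\cdots r_n\le\Vol(U+\E). \]
There are $2^n$ sets $I$, so Theorem~\ref{shadows} gives
\[ c^Z(U)\le4n\Bigl(\frac{\kappa_{2n}}{\kappa_n}\Bigr)^{2/n}
   \frac{v(U+\E)^2}{v(\E)}. \]
Finally, by Stirling's inequalities,
\[ \frac{\kappa_{2n}}{\kappa_n}=\frac{\pi^{n/2}\,\Gamma(\frac n2+1)}{n!}
   \le\frac{e^{1/(6n)}}{\sqrt2}\Bigl(\frac{\pi e}{2n}\Bigr)^{n/2}
   \le\Bigl(\frac{\pi e}{2n}\Bigr)^{n/2}. \]
$\hfill\square$

\medskip
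\noindent{\bf Proof of Theorem~\ref{main}.} For ellipsoids the statement is
Proposition~\ref{ellipsoid}. Let $T$ be any body, convex or not, which has an
$M$-ellipsoid $\E$ with constant $C$. Then $v(\E)=v(T)$, and Lemma~\ref{replace}
with $d=2n$ gives $v(U+\E)\le9C^2\,v(U+T)$. By Proposition~\ref{ellipsoid},
\begin{equation}\label{general}
\frac{c^Z(U)}{\pi}\le162\,e\,C^4\,\frac{v(U+T)^2}{v(T)}.
\end{equation}
For convex $T$, Theorem~\ref{Milman} allows $C=C_0$. This proves the theorem
with $A=162\,e\,C_0^4$. $\hfill\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{star}.} Take $T=\ker U$. The midpoint of a
point of $U$ and a point of $T$ lies in $U$. Thus $U+T$ is contained in the
dilate $2U$, and $v(U+T)\le4v(U)$. $\hfill\square$

\medskip
\noindent{\bf Proof of Corollary~\ref{pconv}.} The set $T=K-K$ is a $p$-ball,
and it contains $K$ because $0\in K$. We bound its volume by Ruzsa's triangle
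inequality
\begin{equation}\label{ruzsa}
\Vol(X-X)\,\Vol(Y)\le\Vol(X+Y)^2,
\end{equation}
valid for compact $X$ and $Y$. Indeed, the function
$a\mapsto\Vol\bigl((X+Y)\cap(a+X+Y)\bigr)$ has integral $\Vol(X+Y)^2$, and it is
at least $\Vol(Y)$ on $X-X$. Since $K+K\subset2^{1/p}K$, the choice $X=Y=K$
gives $v(T)\le2^{4/p}\,v(K)$. Similarly $v(T+T)\le2^{2/p}\,v(T)$. By
Corollary~\ref{BBPcor} we may apply (\ref{general}) with $U=T$ and $C=2C_p$, and
we obtain
\[ \frac{c^Z(K)}{\pi}\le\frac{c^Z(T)}{\pi}
   \le162\,e\,(2C_p)^4\,2^{8/p}\,v(K). \]
$\hfill\square$

\section{Sharpness}\label{sharp}

Consider the closed Lagrangian submanifold
\[ L=\{e^{i\theta}u:\ \theta\in\R,\ u\in S^{n-1}\subset\R^n\}\subset\C^n \]
and the cone $[0,1]\cdot L$ over it. Cones over Lagrangian submanifolds are the
usual source of examples like Hermann's; compare~\cite{H,SZ}.

The form $\frac12\sum(x_jdy_j-y_jdx_j)$ restricts to $\frac12d\theta$ on $L$,
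and along a loop in $L$ the angle $\theta$ changes by a multiple of $\pi$. So
every disc with boundary on $L$ has symplectic area in $\frac\pi2\Z$, and the
same holds for every symplectic image of $L$. By Chekanov's theorem~\cite{Ch}, a
closed Lagrangian submanifold of $\R^{2n}$ with all disc areas in $a\Z$ has
displacement energy at least $a$. A compact subset of $Z^{2n}(r)$ has
displacement energy at most $\pi r^2$. Therefore
\begin{equation}\label{Lcap}
c^Z(L)\ge\pi/2.
\end{equation}

\begin{proposition}\label{sharp1}
Let $n\ge1$ and $0<\eps\le1$.
\begin{enumerate}
\item[(i)] For $U=L$ and $T=\eps B^{2n}$, the two sides of the inequality in
Theorem~\ref{main} agree up to a universal factor. If
\[ c^Z(U)\le\beta\,\Bigl(\frac{v(U+T)}{v(T)}\Bigr)^{\alpha}v(U+T) \]
holds for all compact $U$ and all convex bodies $T$ in some fixed dimension,
with constants $\alpha\ge0$ and $\beta>0$, then $\alpha\ge1$.
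\item[(ii)] The star-shaped body $U_\eps=[0,1]\cdot L+\eps B^{2n}$ satisfies
\[ \frac{c^Z(U_\eps)}{\pi}\ge\frac1{C_2}
   \Bigl(\frac{v(U_\eps)}{v(\ker U_\eps)}\Bigr)^{\frac{n-1}{n+1}}v(U_\eps), \]
and for $n\ge2$ the ratio in brackets tends to infinity as $\eps\to0$. Hence the
exponent $1/n$ of the first factor in Corollary~\ref{star} cannot be replaced by
$\alpha/n$ with a fixed $\alpha<1$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} Put $m=\lceil\pi/\eps\rceil\le5/\eps$. Every point of $L$
is within distance $\eps$ of one of the spheres $e^{i\pi k/m}S^{n-1}$, where
$0\le k<m$. Therefore $L+\eps B^{2n}$ is covered by $m$ rotated copies of
\[ (S^{n-1}+2\eps B^n)\times2\eps B^n, \]
and $U_\eps$ is covered by $m$ rotated copies of $3B^n\times2\eps B^n$. The
shell $S^{n-1}+2\eps B^n$ has volume at most $4n\eps\,3^{n-1}\kappa_n$. Also
$\kappa_n^2\le2^n\kappa_{2n}$, because $B^n\times B^n\subset\sqrt2B^{2n}$. It
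follows that
\begin{equation}\label{tubes}
v(L+\eps B^{2n})\le C_1\eps,\qquad v(U_\eps)\le C_1\eps^{1-1/n}.
\end{equation}

For (i), we have $v(T)=\eps^2$, so $v(U+T)^2/v(T)\le C_1^2$, while
$c^Z(U)\ge\pi/2$ by (\ref{Lcap}). An inequality with exponent $\alpha$ would
give $\pi/2\le\beta\,C_1^{1+\alpha}\eps^{1-\alpha}$ for all small $\eps$. This
forces $\alpha\ge1$.

For (ii), the kernel of $U_\eps$ contains $\eps B^{2n}$. So (\ref{tubes}) gives
\[ \Bigl(\frac{v(U_\eps)}{v(\ker U_\eps)}\Bigr)^{\frac{n-1}{n+1}}v(U_\eps)
   \le\bigl(C_1\eps^{-\frac{n+1}{n}}\bigr)^{\frac{n-1}{n+1}}\,
   C_1\eps^{\frac{n-1}n}\le\max(1,C_1)^2, \]
and $c^Z(U_\eps)\ge\pi/2$ by (\ref{Lcap}). If $n\ge2$, then $v(U_\eps)\to0$ as
$\eps\to0$, so the ratio tends to infinity by Corollary~\ref{star}. For the last
assertion, choose $n$ with $(n-1)/(n+1)>\alpha$. $\hfill\square$

\medskip
The next example shows that nonlinear maps cannot be avoided, and that
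Corollary~\ref{star} can be exponentially stronger than Theorem~\ref{AMOthm}
applied to the convex hull.

\begin{proposition}\label{sharp2}
For every $n$ there is a centrally symmetric star-shaped body
$U\subset\R^{2n}$ with $B^{2n}\subset\ker U$ and $v(U)\le C$, such that
\[ c^Z(U)\le C,\qquad\mbox{whereas}\qquad
   c^Z_{lin}(U)\ge c^Z({\rm conv}\,U)\ge\pi\,\frac{4^n}{2n}. \]
\end{proposition}

\noindent{\bf Proof.} Let $e_1,\ldots,e_{2n}$ be the standard basis, and put
\[ U=B^{2n}+\bigcup_{k=1}^{2n}\,[-2^ne_k,\,2^ne_k]. \]
The kernel of $U$ contains $B^{2n}$. The set $U$ is covered by $2n(2^{n+1}+1)$
balls of radius $2$, so $v(U)$ is bounded by a universal constant. By
Corollary~\ref{star}, so is $c^Z(U)$. A linear image of $U$ lies in a cylinder
only if the image of its convex hull does. That hull contains the cross-polytope
with vertices $\pm2^ne_k$, and hence a ball of radius $2^n/\sqrt{2n}$. The
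non-squeezing theorem gives the lower bound. $\hfill\square$

\medskip
\noindent{\bf Remark:} Two questions remain open. First, for star-shaped bodies
in a fixed dimension we only know that the best power of $v(U)/v(\ker U)$ in
Corollary~\ref{star} lies between $(n-1)/(n+1)$ and $1$. Second, we do not know
whether some capacity stronger than the Gromov width, for instance that of Hofer
and Zehnder, satisfies $c(U)\le A\,v(U-U)$ for all compact $U$. By
(\ref{ruzsa}), such a bound would give (\ref{mainineq}) for that capacity with
no convexity assumption on $T$.

\begin{thebibliography}{99}

\bibitem{AMO} S. Artstein-Avidan, V. Milman and Y. Ostrover, {\it The
$M$-ellipsoid, symplectic capacities and volume}, Comment. Math. Helv. 83
(2008), 359--369.

\bibitem{AO} S. Artstein-Avidan and Y. Ostrover, {\it On symplectic capacities
and volume radius}, arXiv:math/0603411.

\bibitem{BBP} J. Bastero, J. Bernu\'es and A. Pe\~na, {\it An extension of
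Milman's reverse Brunn--Minkowski inequality}, Geom. Funct. Anal. 5 (1995),
572--581.

\bibitem{Bi} P. Biran, {\it Lagrangian barriers and symplectic embeddings},
Geom. Funct. Anal. 11 (2001), 407--464.

\bibitem{CT} J. Chaidez and S. Tanny, {\it The Pu inequality and the Viterbo
conjecture with finite symmetry}, arXiv:2610.31906.

\bibitem{Ch} Yu. V. Chekanov, {\it Lagrangian intersections, symplectic energy,
and areas of holomorphic curves}, Duke Math. J. 95 (1998), 213--226.

\bibitem{CH} D. Cristofaro-Gardiner and R. Hind, {\it On the agreement of
symplectic capacities in high dimension}, preprint, 2023.

\bibitem{EH} I. Ekeland and H. Hofer, {\it Symplectic topology and Hamiltonian
dynamics}, Math. Z. 200 (1989), 355--378.

\bibitem{FF} H. Federer and W. H. Fleming, {\it Normal and integral currents},
Ann. of Math. 72 (1960), 458--520.

\bibitem{GO} E. D. Gluskin and Y. Ostrover, {\it Asymptotic equivalence of
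symplectic capacities}, Comment. Math. Helv. 91 (2016), 131--144.

\bibitem{G} M. Gromov, {\it Pseudo holomorphic curves in symplectic manifolds},
Invent. Math. 82 (1985), 307--347.

\bibitem{GZ} Y. Guggisberg and F. Ziltener, {\it Instantaneous Hamiltonian
displaceability and arbitrary symplectic squeezability for critically negligible
sets}, arXiv:2408.17444.

\bibitem{HO} P. Haim-Kislev and Y. Ostrover, {\it A counterexample to Viterbo's
conjecture}, Ann. of Math. 203 (2026), 603--622.

\bibitem{H} D. Hermann, {\it Non-equivalence of symplectic capacities for open
sets with restricted contact type boundary}, Pr\'epublication d'Orsay, 1998.

\bibitem{LM} F. Lalonde and D. McDuff, {\it The geometry of symplectic energy},
Ann. of Math. 141 (1995), 349--371.

\bibitem{M1} V. D. Milman, {\it In\'egalit\'e de Brunn--Minkowski inverse et
applications \`a la th\'eorie locale des espaces norm\'es}, C. R. Acad. Sci.
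Paris S\'er. I 302 (1986), 25--28.

\bibitem{M2} V. D. Milman, {\it Isomorphic symmetrization and geometric
inequalities}, in: Geometric Aspects of Functional Analysis, Lecture Notes in
Math. 1317, Springer, 1988, 107--131.

\bibitem{MP} V. D. Milman and A. Pajor, {\it Entropy and asymptotic geometry of
non-symmetric convex bodies}, Adv. Math. 152 (2000), 314--335.

\bibitem{Mo} J. Moser, {\it On the volume elements on a manifold}, Trans. Amer.
Math. Soc. 120 (1965), 286--294.

\bibitem{OAI} OpenAI, {\it Symplectic balls in symmetric polar products},
preprint, 2026, github.com/openai/math.

\bibitem{OS} E. Opshtein and F. Schlenk, {\it Liouville polarizations and the
rigidity of their Lagrangian skeleta in dimension $4$}, arXiv:2407.09408.

\bibitem{Sch} F. Schlenk, {\it Embedding Problems in Symplectic Geometry}, de
Gruyter, Berlin, 2005.

\bibitem{SZ} J. Swoboda and F. Ziltener, {\it A symplectically non-squeezable
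small set and the regular coisotropic capacity}, arXiv:1203.2395.

\bibitem{V} C. Viterbo, {\it Metric and isoperimetric problems in symplectic
geometry}, J. Amer. Math. Soc. 13 (2000), 411--431.

\bibitem{W} J. Williamson, {\it On the algebraic problem concerning the normal
forms of linear dynamical systems}, Amer. J. Math. 58 (1936), 141--163.

\end{thebibliography}

\end{document}
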